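\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bp}{\boldsymbol{p}}
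\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sur}{sur}

\begin{document}

\title[Degree growth of triangular maps]{Degree growth of non-invertible triangular rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a dominant rational self-map of $\mathbf{P}^d$ in characteristic zero. Suppose that $f$ is not birational and is triangular, so that its $i$-th coordinate is a rational function of the first $i$ variables. We prove that
\[
\deg(f^n)\asymp n^{\ell}\lambda_1(f)^n
\]
for an integer $\ell$ with $0\le \ell\le d-1$, where $\lambda_1(f)$ is the first dynamical degree. This establishes the strong form of Silverman's degree growth conjecture for these maps in every dimension, with the optimal bound on $\ell$. The proof combines a superadditive lower bound for the resultant of a composition with a dichotomy for the heights of products along an orbit. As an application, we recover $\ell$ as the length of a canonical chain of invariant subfields.
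\end{abstract}

\maketitle

\section{Introduction}

The ground field $\bk$ is algebraically closed of characteristic zero. For nonnegative sequences, $a_n\lesssim b_n$ means that $a_n\le c\,b_n$ for some constant $c$ and all large $n$. We write $a_n\asymp b_n$ if $a_n\lesssim b_n\lesssim a_n$.

The \emph{first dynamical degree} of a dominant rational self-map $f$ of $\bP^d$ is
\[
\lambda_1(f)\coloneqq\lim_{n\to\infty}\deg(f^n)^{1/n}.
\]
To normalize canonical heights for such maps, Silverman introduced the exponent
\[
\ell_f\coloneqq\inf\bigl\{\ell\ge0:\deg(f^n)\lesssim n^\ell\lambda_1(f)^n\bigr\}
\]
and conjectured that it is an integer between $0$ and $d$ \cite[Conjecture~2]{Sil14}; see also Hasselblatt--Propp \cite[Questions~9.5 and~9.6]{HP07}. An example of Cantat shows that the bound $\ell_f\le d$ can fail; see \cite{Ure18}. Recently, Hu \cite[Theorem~1.1]{Hu26} proved that $\ell_f\le 2d-2$ for every $f$, extending a result of Hu--Jiang \cite{HJ26} on endomorphisms. The integrality of $\ell_f$ remains open. The following stronger statement, also suggested in \cite{Sil14}, excludes logarithmic factors as well.

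\begin{conjecture}\label{conj}
For every dominant rational self-map $f$ of $\bP^d$, there is an integer $\ell\ge0$ such that $\deg(f^n)\asymp n^\ell\lambda_1(f)^n$.
\end{conjecture}

When the second dynamical degree satisfies $\lambda_2(f)<\lambda_1(f)^2$, the conjecture holds with $\ell=0$, by Boucksom--Favre--Jonsson \cite{BFJ08} for surfaces and Dang--Favre \cite{DF21} in general. The difficulty thus lies in the \emph{resonant} case $\lambda_2(f)=\lambda_1(f)^2$. There the conjecture is known for birational maps of the plane \cite{DF01}, polynomial maps of the plane \cite{FJ11}, and monomial maps \cite{JW11,Lin12}. See \cite{Uen12,FL16} for further computations on skew products.

We call $f$ \emph{triangular} if, in affine coordinates,
\[
f(x_1,\ldots,x_d)=\bigl(R_1(x_1),\,R_2(x_1,x_2),\,\ldots,\,R_d(x_1,\ldots,x_d)\bigr),
\]
where $R_i$ is a rational function of degree $e_i\ge1$ in the variable $x_i$. Such a map has topological degree $e_1\cdots e_d$. By the product formula of Dinh--Nguy\^en \cite{DN11}, one has $\lambda_1(f)=\max_i e_i$, and $f$ is resonant exactly when this maximum is attained more than once. Our main result proves Conjecture~\ref{conj} for all non-invertible triangular maps.

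\begin{theorem}\label{thm:main}
Let $f$ be a triangular rational self-map of $\bP^d$ over $\bk$ which is not birational. Put $\lambda\coloneqq\max_i e_i$ and $r(f)\coloneqq\#\{i:e_i=\lambda\}$. Then there is an integer $\ell$ with $0\le\ell\le r(f)-1$ such that
\[
\deg(f^n)\asymp n^\ell\lambda^n.
\]
\end{theorem}

No assumption is made on the orbits of contracted divisors or on the existence of an algebraically stable model. The bound on $\ell$ is attained by $(x_1^\lambda,x_1x_2^\lambda,\ldots,x_{r-1}x_r^\lambda,x_{r+1},\ldots,x_d)$. We deduce Theorem~\ref{thm:main} from a statement about individual functions.

\begin{theorem}\label{thm:functions}
Let $f$ be as in Theorem~\ref{thm:main}, and let $y\in\bk(x_1,\ldots,x_d)$. Then either $\deg(y\circ f^n)\lesssim\mu^n$ for some $\mu<\lambda$, or
\[
\deg(y\circ f^n)\asymp n^k\lambda^n
\]
for an integer $k$ with $0\le k\le r(f)-1$.
\end{theorem}

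\begin{corollary}\label{cor:chain}
In the setting of Theorem~\ref{thm:main}, let $K^{(k)}$ be the set of rational functions $y$ with $\deg(y\circ f^n)\lesssim n^k\lambda^n$. Then
\[
\bk\subsetneq K^{(0)}\subsetneq K^{(1)}\subsetneq\cdots\subsetneq K^{(\ell)}=\bk(x_1,\ldots,x_d)
\]
is a chain of $f^*$-stable, relatively algebraically closed subfields.
\end{corollary}

We do not prove Conjecture~\ref{conj} for arbitrary maps. Our argument also needs $\lambda\ge2$, so it does not cover birational triangular maps.

\begin{remark}
The proof adds one variable at a time. The main task is to show that a new variable of degree $\lambda$ raises the exponent by exactly $0$ or exactly $1$. If the maps on the fibres have no persistent totally ramified point, this follows from a superadditive lower bound for the resultant; see Lemma~\ref{lem:sur} and Proposition~\ref{prop:caseI}. Otherwise these maps are polynomials, and their composition has leading coefficient $\prod_{j<n}(a\circ f^j)^{\lambda^{n-1-j}}$. Proposition~\ref{prop:products} shows that cancellation in such a product either does not affect its order of growth or saves a full factor of $n$. The induction also carries a pointwise bound on orders of vanishing. This bound spares us from determining when the orbit of a contracted divisor meets a given hypersurface.
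\end{remark}

\begin{remark}
Several ingredients have antecedents. Surplus multiplicities come from Rivera-Letelier and Faber \cite{Fab13}, and were related to resultants by Rumely \cite{Rum15}; see also Jacobs--Williams \cite{JW16}. Descent to a minimal field of definition is the canonical base method of Chatzidakis--Hrushovski \cite{CH08}. Counting degrees along backward orbits of divisors is familiar from \cite{DF01,Hal17}, and solving difference equations level by level in a tower goes back to Karr \cite{Kar81}.
\end{remark}

\section{Rational functions on the Berkovich line}\label{sec:local}

In this section, $\Omega$ is the completed algebraic closure of a discretely valued field of residue characteristic zero, and $v=-\log|\cdot|$. We denote by $\zeta_G$ the Gauss point of the Berkovich projective line over $\Omega$ and by $\dist$ the hyperbolic distance. Integrals are taken with respect to arc length on finite subtrees, where almost every point has type~III.

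\subsection{Surplus multiplicities and resultants}

We use the following facts; see \cite[Chapter~9]{BR10} and \cite[Section~3]{Fab13}. Let $\phi\in\Omega(z)$ have degree $e\ge1$. The complement of a type~III point $\xi$ consists of two open discs $B_\pm$. The point $\phi(\xi)$ has type~III, with corresponding discs $B'_\pm$. There are integers $m(\xi)\ge1$ and $s_\phi(B_\pm)\ge0$ such that, for every $y\in\bP^1(\Omega)$,
\begin{equation}\label{eq:count}
\#\bigl(\phi^{-1}(y)\cap B_\pm\bigr)=
\begin{cases}
s_\phi(B_\pm)+m(\xi),&\text{if }y\in B'_\pm;\\
s_\phi(B_\pm),&\text{otherwise,}
\end{cases}
\end{equation}
counting multiplicities. Along a segment through $\xi$, the map $\phi$ locally multiplies lengths by $m(\xi)$, and the numbers $m(\xi)$ in a fibre add up to $e$. In particular, $\phi$ is $e$-Lipschitz.

\begin{definition}
Put $s_\phi(\xi)\coloneqq\min\{s_\phi(B_+),s_\phi(B_-)\}$, which vanishes outside the convex hull of $\phi^{-1}(0)$. Write $\phi=U/V$ with coprime binary forms of degree $e$ whose largest coefficient has absolute value $1$. We set
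\[
\sur(\phi)\coloneqq\int s_\phi(\xi)^2\,\mathrm{d}\xi,
\qquad
\res(\phi)\coloneqq v\bigl(\Res(U,V)\bigr).
\]
\end{definition}

Unlike $\res(\phi)$, the number $\sur(\phi)$ is unchanged when $\phi$ is composed on either side with a M\"obius transformation.

\begin{lemma}\label{lem:sur}
For nonconstant $\phi,\psi\in\Omega(z)$, one has $\sur(\phi)\le\res(\phi)$ and
\[
\sur(\psi\circ\phi)\ge(\deg\psi)^2\sur(\phi)+(\deg\phi)\sur(\psi).
\]
\end{lemma}

\begin{proof}
Let $[\,\cdot\,,\cdot\,]$ be the determinant on $\Omega^2$. Factor $U=u\prod_a[\,\cdot\,,\alpha_a]$ and $V=u'\prod_b[\,\cdot\,,\beta_b]$ with vectors of norm one, so that $v(u),v(u')\ge0$. The number $v([\alpha_a,\beta_b])$ is the length of the common part of the paths from $\zeta_G$ to $\alpha_a$ and to $\beta_b$. Hence
\begin{equation}\label{eq:res}
\res(\phi)=e\,v(uu')+\int n_0(\xi)\,n_\infty(\xi)\,\mathrm{d}\xi,
\end{equation}
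where $n_0(\xi)$ and $n_\infty(\xi)$ count the zeros and the poles in the disc $B_\xi$ at $\xi$ that does not contain $\zeta_G$. Both are at least $s_\phi(\xi)$, which gives the first inequality.

Applying \eqref{eq:count} twice, we get $s_{\psi\circ\phi}(B_\pm)=(\deg\psi)s_\phi(B_\pm)+m(\xi)s_\psi(B'_\pm)$. Therefore
\[
s_{\psi\circ\phi}(\xi)^2\ge(\deg\psi)^2s_\phi(\xi)^2+m(\xi)^2s_\psi(\phi(\xi))^2.
\]
By a change of variables, the last term integrates to $(\deg\phi)\sur(\psi)$.
\end{proof}

Conversely, $\sur(\phi)$ controls the resultant in suitable coordinates.

\begin{lemma}\label{lem:reverse}
Suppose that $e\ge2$ and that $\phi$ is not totally ramified at any point of $\bP^1(\Omega)$. Then there are M\"obius transformations $A_1,A_2$ such that
\[
\res(A_1\circ\phi\circ A_2)\le e^3(e+1)\sur(\phi).
\]
\end{lemma}

\begin{proof}
Let $B$ be a disc at a type~III point $\xi$, and put $s=s_\phi(B)$ and $m=m(\xi)$. We first check that $B$ contains $2s+m-1$ critical points. Choose coordinates in which $B$ and $B'$ are discs in the affine line centred at $0$. Then $\phi$ has $s+m$ zeros and $s$ poles in $B$. On a thin annulus around $\xi$, its Laurent series thus has a dominant term $cz^m$. Since the residue characteristic is zero, $\phi'$ has dominant term $mcz^{m-1}$. So the polynomial $\phi'V^2$ has $m-1+2s$ zeros in $B$.

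Each of the $2e-2$ critical points has multiplicity at most $e-2$. Hence the tree they span has a branch point $\zeta$ such that every direction at $\zeta$ contains at most $e-1$ of them. Choose coordinates with $\zeta=\zeta_G$ and $\phi(\zeta)=\zeta_G$. Then $v(uu')=0$ in \eqref{eq:res}, and the count above gives $s_\phi(\xi)=s_\phi(B_\xi)$.

Let $\xi$ move along the path from $\zeta_G$ to a zero of $\phi$. By \eqref{eq:count}, the number $s_\phi(B_\xi)$ is nonincreasing, so it is positive only on an initial segment of length $t\le\sur(\phi)$. At the end of this segment, $\dist(\phi(\xi),\zeta_G)\le et$. Afterwards $\phi(B_\xi)=B'_\xi$, and these discs decrease. As long as $n_0(\xi)n_\infty(\xi)\neq0$, the disc $B'_\xi$ contains $0$ and $\infty$, and hence $\zeta_G$. During that time $\phi(\xi)$ moves towards $\zeta_G$ with speed at least one. Thus the integrand in \eqref{eq:res}, which is at most $e^2$, is supported on at most $e$ segments of length at most $(e+1)\sur(\phi)$.
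\end{proof}

\subsection{Invariants of the critical divisor}

Let $\phi=U/V$ have degree $e\ge2$ over any algebraically closed field of characteristic zero. Factor the Jacobian of $(U,V)$ as $\prod_{a=1}^{2e-2}[\,\cdot\,,c_a]$. For a partition $M$ of $\{1,\ldots,2e-2\}$ into pairs $a<b$, define
\[
J_M(\phi)\coloneqq\Res(U,V)^{-1}\prod_{(a,b)\in M}[c_a,c_b]^e.
\]
This is unchanged by rescaling $(U,V)$ and by the actions of $\mathrm{SL}_2$ on the source and the target.

\begin{lemma}\label{lem:J}
Suppose that $e\ge5$ and that $\phi$ has no totally ramified point.
\begin{enumerate}
\item If $\phi\in\Omega(z)$, then $\log|J_M(\phi)|\le e^3(e+1)\sur(\phi)$ for every $M$.
\item In a suitable coordinate, all critical points of $\phi$ are algebraic over the field generated over $\bQ$ by the $J_M(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $U$ and $V$ have integral coefficients, then so does their Jacobian, and $\prod_a\|c_a\|\le1$ by Gauss's lemma. Hence $\log|J_M(\phi)|\le\res(\phi)$. Now apply Lemma~\ref{lem:reverse}.

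(2) There are at least three distinct critical points, and at most two have multiplicity $e-2$. Send three critical points, including all those of multiplicity $e-2$, to $0,1,\infty$. Given a fourth one, remove one copy of each of the four from the critical divisor. The remaining $2e-6$ points have multiplicities at most $e-3$, so they can be grouped into pairs of distinct points. Completing this grouping in two ways expresses the $e$-th power of the cross-ratio of the four points as a quotient $J_M/J_{M'}$.
\end{proof}

\subsection{Displacement estimates}

For a nonconstant $\phi=U/V$ and a type~II point $\zeta$, one has
\begin{align}
\bigl|\log|\phi|_\zeta-\log|\phi|_{\zeta_G}\bigr|&\le(\deg\phi)\dist(\zeta,\zeta_G),\label{eq:lip}\\
\dist(\phi(\zeta),\zeta_G)&\le(\deg\phi)\dist(\zeta,\zeta_G)+\log\frac{\max\{\|U\|,\|V\|\}^2}{\|U\wedge V\|}.\label{eq:move}
\end{align}
Here $\|\cdot\|$ is the Gauss norm, and $\|U\wedge V\|$ is the largest absolute value of a $2\times2$ minor of the coefficients. Both estimates follow from the Lipschitz property, because the last term of \eqref{eq:move} equals $\dist(\phi(\zeta_G),\zeta_G)$. Indeed, if $\|U\|\le\|V\|=1$, then $\phi(\zeta_G)$ corresponds to a subdisc of the unit disc of radius $\min_c\|U-cV\|=\|U\wedge V\|$.

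For polynomials there is a better estimate.

\begin{lemma}\label{lem:poly}
Let $\lambda\ge2$, and let $\phi_n(z)=a_n(z^\lambda+c_{n,2}z^{\lambda-2}+\cdots+c_{n,\lambda})$ with $a_n\ne0$. Let $D_0\subset\Omega$ be a closed disc with radius in $|\Omega^*|$. Put $D_{n+1}=\phi_n(D_n)$, $P_0=1$, $P_{n+1}=a_nP_n^\lambda$, and
\[
u_n\coloneqq\lambda^{-n}\log\frac{\sup_{D_n}|z|}{|P_n|},\qquad
\rho_n\coloneqq\lambda^{-n}\log\frac{\operatorname{rad}D_n}{|P_n|}.
\]
Then $\rho_n\le u_n$ and $\rho_{n+1}\ge\rho_n+(u_n-\rho_n)/\lambda$. Moreover,
\[
u_{n+1}\le\max\Bigl\{u_n,\ \lambda^{-n}\log\frac{\max_j|c_{n,j}|^{1/j}}{|P_n|}\Bigr\}.
\]
\end{lemma}

\begin{proof}
The first and last inequalities follow from the ultrametric inequality. The Taylor coefficient of order $\lambda-1$ of $\phi_n$ at $z_0\in D_n$ is $\lambda a_nz_0$. Hence $\operatorname{rad}D_{n+1}\ge|a_n||z_0|(\operatorname{rad}D_n)^{\lambda-1}$, which gives the second one.
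\end{proof}

\section{Heights and descent}\label{sec:heights}

From now on, $f$ is as in Theorem~\ref{thm:main}. Put $K_i\coloneqq\bk(x_1,\ldots,x_i)$, $K\coloneqq K_d$, and $\sigma\coloneqq f^*$. We regard $R_i$ as a rational function in one variable over $K_{i-1}$. Fix an extension of $\sigma$ to an algebraic closure $\ol K$. All subfields considered contain $\bk$. If $C\subseteq K$ is $\sigma$-stable, then $\sigma$ restricts to an automorphism of $\ol C$, since it preserves transcendence degrees. For $R\in\ol K(z)$, let $R^\sigma$ be obtained by applying $\sigma$ to the coefficients, and put
\[
R^{(n)}\coloneqq R^{\sigma^{n-1}}\circ\cdots\circ R^\sigma\circ R.
\]

\subsection{Places, heights, and orders}

A \emph{place} $w$ of $K_i$ is the valuation of a prime divisor of $(\bP^1)^i$. Its \emph{weight} $|w|$ is the sum of the entries of the multidegree, and its \emph{level} is the index of the last variable in its equation. The places of level $j$ correspond to the closed points of $\bP^1$ over $K_{j-1}$. Such a place is trivial on $K_{j-1}$ and is extended from $K_j$ to $K_i$ by Gauss norms.

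These weights satisfy the product formula and define an absolute height $h$ on $\ol K$; see \cite{Lan83}. For $y\in K$, one has $h(y)=\sum_i\deg_{x_i}y$. Therefore
\begin{equation}\label{eq:deg}
\deg(f^n)\asymp\sum_{i=1}^dh(\sigma^nx_i),\qquad h(\sigma y)\le c_f\,h(y)\quad(y\in K),
\end{equation}
for a constant $c_f$. We write $H$ for the projective height of the coefficients of a form, or of the pair of coprime forms defining a rational function. The product formula and Gauss's lemma give, for nonconstant $\phi,\psi,\pi\in\ol{K_{i-1}}(z)$,
\begin{gather}
H(\psi\circ\phi)\le H(\psi)+(\deg\psi)H(\phi),\qquad
\sum_w|w|\res_w(\phi)=2(\deg\phi)H(\phi),\label{eq:H1}\\
h(\phi(x_i))=\deg\phi+H(\phi),\qquad
H(\phi\circ\pi)=H(\phi)+O_\pi(\deg\phi).\label{eq:H2}
\end{gather}
The sum runs over the places of a finite extension of $K_{i-1}$, with normalized weights. To see the last formula, note that composing a linear form with $\pi$ changes its Gauss norm by a bounded factor, equal to $1$ at almost all places, and factor the forms defining $\phi$.

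\begin{definition}
A nonnegative sequence has \emph{order at most $k$}, for an integer $k\ge0$, if it is $\lesssim n^k\lambda^n$. It has \emph{order $-1$} if it is $\lesssim\mu^n$ for some $\mu<\lambda$. Its \emph{order} is the least such $k\ge-1$. The order of $y\in\ol K$ is that of $h(\sigma^ny)$, and $K_i^{(k)}$ denotes the set of elements of $K_i$ of order at most $k$.
\end{definition}

If $y$ is algebraic over $\bk(y_1,\ldots,y_m)$, then applying $\sigma^n$ to an algebraic relation gives $h(\sigma^ny)\lesssim\sum_jh(\sigma^ny_j)$. Hence $K_i^{(k)}$ is a $\sigma$-stable subfield, algebraically closed in $K_i$. Also, for a subfield $L=\bk(y_1,\ldots,y_m)$ of $K$, the sequence
\[
g_L(n)\coloneqq\sum_jh(\sigma^ny_j)
\]
is independent of the generators up to $\asymp$. We will prove the following statement by induction on $i$.

\medskip
\noindent$(\mathrm G_i)$\quad\emph{Every $y\in K_i$ has order $-1$ or satisfies $h(\sigma^ny)\asymp n^k\lambda^n$ for an integer $k\ge0$.}

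\begin{lemma}\label{lem:algebraic}
Let $0\neq y\in\ol{K_i}$.
\begin{enumerate}
\item The element $y$ has order at most $k$ if and only if it is algebraic over $K_i^{(k)}$. If $(\mathrm G_i)$ holds, then its conclusion also holds for $y$.
\item If $y$ has order at most $k$, then there is a finite set $T\subset K_i^{(k)}\setminus\{0\}$ such that $|v(y)|\le\sum_{t\in T}|v(t)|$ for every real valuation $v$ of $\ol{K_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree of $\sigma^ny$ over $K_i$ is nonincreasing, hence constant for $n\ge n_0$. Let $Q$ be the monic minimal polynomial of $\sigma^{n_0}y$. Then all the $Q^{\sigma^n}$ are irreducible, so $h(\sigma^{n_0+n}y)=H(Q^{\sigma^n})/\deg Q$. This gives (1), since $\sigma$ is bijective on the algebraic closure of $K_i^{(k)}$. For (2), take the nonzero coefficients of an equation of $y$ over $K_i^{(k)}$, and use that two of its terms have the same valuation.
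\end{proof}

We will apply part (2) to the valuations $w\circ\sigma^n$, in order to pass from elements of $K_i$ to algebraic elements.

\subsection{Descent to a conic}

\begin{lemma}\label{lem:descent}
Let $L\subseteq K_i$ be a $\sigma$-stable subfield not contained in $K_{i-1}$. Then there is a $\sigma$-stable subfield $C$, algebraically closed in $K_{i-1}$, such that $g_C\lesssim g_L$ and $CL$ is the function field of a smooth conic $Y$ over $C$. If $\ol CL=\ol C(z)$, then $\sigma z=R(z)$ for some $R\in\ol C(z)$ of degree $e_i$, and
\begin{equation}\label{eq:gL}
g_L(n)\asymp g_C(n)+e_i^n+H(R^{(n)}).
\end{equation}
\end{lemma}

\begin{proof}
Write $L=\bk(y_1,\ldots,y_m)$, and let $I$ be the ideal of relations among the $y_j$ over $K_{i-1}$. It defines a geometrically integral curve, which is rational by L\"uroth's theorem. Choose $N$ so that $I$ is generated by its part $I_N$ of degree at most $N$. The ratios of the Pl\"ucker coordinates of $I_N$ generate the smallest field of definition $C_0$ of $I$. In particular, $C_0L$ and $K_{i-1}$ are linearly disjoint over $C_0$. Let $C$ be the algebraic closure of $C_0$ in $K_{i-1}$.

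The relations among the $\sigma^ny_j$ over $K_{i-1}$ are generated by $\sigma^n(I)$, because these equations define an integral curve and the $\sigma^ny_j$ are not all algebraic over $K_{i-1}$. For $n=1$, the relations are defined over $C_0$ by linear disjointness. Hence $C_0$ and $C$ are $\sigma$-stable.

For each $n$, the span of $\sigma^n(I_N)$ is cut out by evaluating $(\sigma^ny_j)_j$ at $\operatorname{codim}I_N$ general values $x_i\in\bk$. Such specializations do not raise heights. Taking minors, we get $g_C\lesssim g_L$.

Finally, write $z=\pi(x_i)$ with $\pi$ defined over $\ol{K_{i-1}}$. Then
\begin{equation}\label{eq:semiconj}
R\circ\pi=\pi^\sigma\circ R_i,
\end{equation}
so $\deg R=e_i$. We have $g_L(n)\asymp g_C(n)+h(\sigma^nz)$ and $\sigma^nz=R^{(n)}(\pi(x_i))$. Now \eqref{eq:gL} follows from \eqref{eq:H2}.
\end{proof}

A change of the coordinate $z$ replaces $R^{(n)}$ by $A^{\sigma^n}\circ R^{(n)}\circ A^{-1}$ with $A\in\mathrm{PGL}_2(\ol C)$. If $C\subseteq K_{i-1}^{(k)}$ and $k\ge0$, this alters $H(R^{(n)})$ by $O(n^k\lambda^n)$. Intrinsically, $R^{(n)}$ is a morphism $Y\to Y^{\sigma^n}$ defined over $C$.

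\subsection{Exceptional points and normal forms}

Let $R\in\ol{K_{i-1}}(z)$ have degree $\lambda$. A point is \emph{exceptional} if every $R^{(n)}$ with $n\ge1$ is totally ramified there. The set $\cE(R)$ of exceptional points has at most two elements. If it is empty, then $R^{(n)}$ has no totally ramified point for large $n$.

Consider the self-map $\widehat R\coloneqq\sigma^{-1}\circ R$ of $\bP^1(\ol{K_{i-1}})$. It maps $\cE(R)$ injectively to itself, and hence permutes it. Conversely, a finite set $Z$ with $\widehat R^{-1}(Z)\subseteq Z$ lies in $\cE(R)$, since by counting each of its points has a single preimage. After replacing $f$ by $f^2$, which is harmless by \eqref{eq:deg}, we may make the following assumption.

\begin{assumption}\label{assum}
Whenever $e_i=\lambda$, the map $\widehat{R_i}$ fixes $\cE(R_i)$ pointwise.
\end{assumption}

Let $R$ be as in Lemma~\ref{lem:descent}, with $e_i=\lambda$. By \eqref{eq:semiconj}, we have $\widehat R\circ\pi=\pi\circ\widehat{R_i}$. So $\pi^{-1}\cE(R)\subseteq\cE(R_i)$, and $\widehat R$ fixes $\cE(R)$ pointwise. As $\cE(R)$ is a Galois-stable subset of $Y(\ol C)$, there are three cases.

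\begin{itemize}
\item[(I)] The set $\cE(R)$ is empty.

\item[(II)] Some exceptional point is $C$-rational. Putting it at infinity and translating, we get
\[
R=a(z^\lambda+c_2z^{\lambda-2}+\cdots+c_\lambda)\in C[z].
\]

\item[(III)] There are two exceptional points, conjugate over a quadratic extension $C(\sqrt\Delta)$. Putting them at $0$ and $\infty$, we get $R=az^\lambda$.
\end{itemize}

In case (III), the morphism $Y\to Y^\sigma$ maps $\cE(R)$ bijectively to $\sigma\cE(R)$, so $\sigma\Delta/\Delta$ is a square in $C$. Hence $\sigma$ preserves $CL(\sqrt\Delta)$ and commutes with its Galois involution $\iota$. Choosing $z$ in this field, we have $a\in C(\sqrt\Delta)$ and
\begin{equation}\label{eq:norm}
a\cdot\iota a=\sigma b/b^\lambda,\qquad\text{where }b\coloneqq z\cdot\iota z\in C.
\end{equation}

Case (I) can be settled at once.

\begin{proposition}\label{prop:caseI}
Assume $(\mathrm G_{i-1})$, and let $k\ge0$. In case \textup{(I)}, either $H(R^{(n)})\gtrsim n^{k+1}\lambda^n$, or the coordinate $z$ can be chosen so that $R\in F(z)$, where $F$ is the field of elements of $\ol C$ of order at most $k-1$.
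\end{proposition}

\begin{proof}
Choose $m\ge2$ such that $R^{(m)}$ has no totally ramified point, and put $\phi=R^{(m+1)}$. For each residue class of $j$ modulo $m+1$, the composition $R^{(n)}$ contains the maps $\phi^{\sigma^j}$ with $0\le j<n-m$ as disjoint blocks. Apply Lemma~\ref{lem:sur} and average over the residue classes. At every place $w$, this gives
\[
\res_w(R^{(n)})\ge\frac1{m+1}\sum_{j<n-m}\lambda^{j}\lambda^{2(n-j-m-1)}\sur_w(\phi^{\sigma^j}).
\]
Summing over $w$ and using \eqref{eq:H1} and Lemma~\ref{lem:J}(1), we obtain
\[
H(R^{(n)})\gtrsim\sum_{j<n-m}\lambda^{n-j}\,h\bigl(\sigma^jJ_M(\phi)\bigr)
\]
for every $M$. If some $J_M(\phi)$ is not in $F$, then the first alternative holds by Lemma~\ref{lem:algebraic}(1).

Otherwise, since $F$ is algebraically closed, Lemma~\ref{lem:J}(2) gives a coordinate in which the critical points of $\phi$ lie in $\bP^1(F)$. They include the critical points of $R$ and of $R^{(m)}$. The Jacobian defines a finite morphism on the Grassmannian of pencils of binary forms, because it is a linear projection without base points. Hence $R=A\circ R_0$ with $R_0\in F(z)$ and $A$ a M\"obius transformation.

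The map $(R^{(m)})^\sigma$ has at least three critical points, all in $\bP^1(F)$. Their preimages under $R$ are critical points of $\phi=(R^{(m)})^\sigma\circ R$, so they also lie in $\bP^1(F)$. Thus $A^{-1}$ sends three points of $\bP^1(F)$ into $\bP^1(F)$, and $A$ is defined over $F$.
\end{proof}

\section{Backward orbits of places}\label{sec:places}

In this section we fix $i$ and assume $(\mathrm G_i)$. Places are places of $K_i$ unless stated otherwise.

\subsection{The order of a place}

For a place $w$ of level $j$, the formula
\begin{equation}\label{eq:Phi}
w\circ\sigma=m(w)\,\Phi(w)\quad\text{on }K_j
\end{equation}
defines a place $\Phi(w)$ of level $j$ and an integer $1\le m(w)\le e_j$. The map $\Phi$ is surjective with finite fibres. We call $w$ \emph{good} if \eqref{eq:Phi} holds on all of $K_i$. This is so whenever $R_{j+1},\ldots,R_i$ have good reduction at $w$, and hence for all but finitely many $w$.

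On divisors of level $j$, put $(\sigma^*D)(w)\coloneqq m(w)D(\Phi(w))$. If a binary form $Q$ over $K_{j-1}$ defines $D$, then the composition of $Q^\sigma$ with $R_j$ defines $\sigma^*D$. So $\sigma^*$ multiplies the degree on $\bP^1$ by $e_j$. With $\|D\|\coloneqq\sum_w|w|\,|D(w)|$, we set
\[
\delta_n(w)\coloneqq\|(\sigma^*)^nw\|.
\]
Then $e_j^n\le\delta_n(w)$ and $\delta_{n+1}(w)\lesssim\delta_n(w)$. The \emph{order} of $w$ is the order of this sequence. It equals the largest order of a place in $\Phi^{-1}(w)$.

A place is \emph{exceptional} if its backward orbit $\bigcup_{n\ge0}\Phi^{-n}(w)$ is finite. That orbit is then a totally invariant cycle. If its length is $r$, comparing degrees gives $(\sigma^*)^rw=e_j^rw$, so $\delta_n(w)\asymp e_j^n$. Exceptional points of $R_j$ give exceptional places. We also note that
\begin{equation}\label{eq:cycle}
\prod_{w\in Z}m(w)<\lambda^{\#Z}\quad\text{for every cycle $Z$ of non-exceptional places.}
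\end{equation}
Indeed, otherwise $m(w)=e_j=\lambda$ on $Z$. Then $\sigma^*Z\ge\lambda Z$, and equality holds by degrees, so $Z$ is totally invariant.

\begin{lemma}\label{lem:normalize}
Let $Z$ be a finite set of places of level $j$, and let $q\notin Z$ be another one. Suppose that the zeros and poles of $b\in\ol{K_{j-1}}(x_j)$ lie over $Z$, and that the product of the values of $b$ at the geometric points of $q$ is $1$. Then
\[
h(\sigma^nb)\lesssim\sum_{w\in Z\cup\{q\}}\delta_n(w).
\]
\end{lemma}

\begin{proof}
Write $\sigma^nb=c\,U/V$ with coprime binary forms $U,V$, and let $Q$ define $(\sigma^*)^nq$. Normalize each of the three forms to have a coefficient equal to $1$. By Gauss's lemma, their degrees and heights are bounded by a constant times the right-hand side. The product of the values of $\sigma^nb$ at the roots of $Q$, with multiplicities, is $1$. Hence
\[
c^{\deg Q}=\Res(Q,V)/\Res(Q,U).
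\]
The last quotient has height at most $(\deg Q)(H(U)+H(V))+2(\deg U)H(Q)$. Since $\deg U/\deg Q$ is independent of $n$, this bounds $h(c)$ as required. We conclude by \eqref{eq:H2}.
\end{proof}

Any $b$ without a zero or pole at $q$ can be \emph{normalized at $q$}: we replace it by $b^{\deg q}$ divided by the product of the values of $b$ at $q$.

\begin{corollary}\label{cor:places}
Every place $w$ has order $-1$ or satisfies $\delta_n(w)\asymp n^l\lambda^n$ for an integer $l\ge0$.
\end{corollary}

\begin{proof}
This is clear if $w$ is exceptional. Otherwise choose two further places $w',q$ in its backward orbit. Let $b\in K_j$ have its only zero at $w$ and its only pole at $w'$ on $\bP^1$, and normalize it at $q$. Then $\delta_n(w)\le h(\sigma^nb)\lesssim\delta_n(w)$, and we apply $(\mathrm G_i)$.
\end{proof}

For a finite set $\Sigma$ of places, we call $w$ \emph{$\Sigma$-deep} if it is not periodic and its backward orbit avoids $\Sigma$. A statement holds for all \emph{sufficiently deep} places if it holds for all $\Sigma$-deep places, for some $\Sigma$. If $w$ is not periodic, the sets $\Phi^{-n}(w)$ are disjoint. So $w$ has a $\Sigma$-deep iterated preimage of the same order, whatever $\Sigma$ is.

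\begin{lemma}\label{lem:forest}
Let $\Sigma^*$ be the intersection of the forward and backward orbits of a finite set $\Sigma$, and put $\Pi\coloneqq\Phi^{-1}(\Sigma^*)\setminus\Sigma^*$. Then $\Sigma^*$ and $\Pi$ are finite, and the places in $\Pi$ are $\Sigma$-deep. The backward orbit of $\Sigma$ is the disjoint union of $\Sigma^*$ and the backward orbits of the places in $\Pi$.
\end{lemma}

\begin{proof}
An infinite forward orbit visits $\Sigma$ only finitely often, so $\Sigma^*$ is finite. A place in $\Pi$ is in the backward orbit of $\Sigma$ but not in its forward orbit. Hence it is not periodic, and its backward orbit avoids $\Sigma^*$. This also shows that the backward orbits of two places in $\Pi$ are disjoint. Finally, an orbit can only enter $\Sigma^*$ through $\Pi$.
\end{proof}

\subsection{Coherent systems of divisors}

To cover case (III), we treat two settings together. In the \emph{untwisted} setting, $K'\coloneqq K_i$. In the \emph{twisted} setting, $K'\coloneqq K_i(\sqrt\Delta)$ is a quadratic extension, with involution $\iota$, such that $\sigma\Delta/\Delta$ is a square in $K_i$.

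A \emph{divisor} is a finitely supported real function $D$ on the set of extensions of the places to $K'$. In the twisted setting we require $D(\iota w)=-D(w)$. Then $|D(w)|$ depends only on the place of $K_i$ below $w$, and we define $\|D\|$ as before. Levels, orders, exceptionality and depth always refer to the place below. For good places, \eqref{eq:Phi} on $K'$ defines $\Phi$ on the extensions.

\begin{definition}
A \emph{system} is a sequence of divisors $\ba=(\ba_n)_{n\ge0}$ such that, for all $w$ outside a finite set,
\[
\ba_{n+1}(w)=m(w)\,\ba_n(\Phi(w))\qquad(n\ge0).
\]
Its order is that of $\|\ba_n\|$. It has \emph{type at most $k$} if it has order at most $k$ and
\[
|\ba_n(w)|\lesssim n^{k-1-l}\lambda^n
\]
for every sufficiently deep place $w$ whose order $l$ satisfies $0\le l<k$. The implied constant may depend on $w$.
\end{definition}

The basic example is $[a]\coloneqq(\Div\sigma^na)_n$ for $0\ne a\in K'$, where $a\cdot\iota a=1$ in the twisted setting. The second statement of our induction is the following.

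\medskip
\noindent$(\mathrm R_i)$\quad\emph{For every $k$ and every nonzero $y\in K_i^{(k)}$, the system $[y]$ has type at most $k$.}
\medskip

We define two operators on systems by
\[
(\sigma\ba)_n\coloneqq\ba_{n+1},\qquad(S\ba)_n\coloneqq\sum_{j<n}\lambda^{n-1-j}\ba_j.
\]
They satisfy
\begin{equation}\label{eq:telescope}
\bigl(S(\sigma-\lambda)\ba\bigr)_n=\ba_n-\lambda^n\ba_0.
\end{equation}
If $w$ is sufficiently deep, then $\ba_0$ vanishes on its backward orbit and the defining relation holds there. The contribution of this backward orbit to $\|\ba_n\|$ is therefore exactly
\begin{equation}\label{eq:convolution}
\sum_{j=0}^n\delta_{n-j}(w)\,|\ba_j(w)|.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $k\ge0$, and let $\ba$ be a system of order at most $k-1$. For every sufficiently deep place $w$ of order $l\ge0$, one has
\[
\sum_{j\le n}\lambda^{-j}|\ba_j(w)|\lesssim n^{k-1-l}.
\]
In particular, all $\ba_j(w)$ vanish if $l\ge k$, and both $\ba$ and $S\ba$ have type at most $k$.
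\end{lemma}

\begin{proof}
By \eqref{eq:convolution} and Corollary~\ref{cor:places}, we have $\|\ba_{2n}\|\gtrsim n^l\lambda^{2n}\sum_{j\le n}\lambda^{-j}|\ba_j(w)|$.
\end{proof}

\section{A dichotomy for products along orbits}\label{sec:products}

In this section we assume $(\mathrm G_i)$ and $(\mathrm R_i)$, and work in either of the two settings above.

\subsection{Lifting divisors}

We introduce $\sigma$-stable spaces of systems $0=\cP_0\subseteq\cdots\subseteq\cP_i$. In the untwisted setting, $\cP_j$ is the real span of the $[a]$ with $a\in K_j^*$.

In the twisted setting, multiply $\Delta$ by a square so that $\Delta\in K_{j_0}$ with $j_0$ minimal. For $j\ge j_0$, formula \eqref{eq:Phi} on $K_j(\sqrt\Delta)$ defines $\sigma^*$ on divisors of level $j$. The field $K_{j_0}(\sqrt\Delta)$ is the function field of a geometrically connected curve $X$ over $K_{j_0-1}$. Divisors of level $j_0$ have degree zero on $X$, but need not be principal. We extend them to lower levels as follows.

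We may take $\Delta$ to be a nonconstant squarefree polynomial in $x_{j_0}$. At almost all places of level less than $j_0$, its reduction has the same properties. So only finitely many of these places split in $K'$. Let $w$ and $\iota w$ lie over one that does. Choose a regular model of $X$ over the corresponding valuation ring of $K_{j_0-1}$, on which $w$ and $\iota w$ are components of the special fibre; both have multiplicity one. For a divisor $E$ of level $j_0$, Zariski's lemma \cite[Theorem~9.1.23]{Liu02} gives a vertical real divisor $V$, unique modulo the whole fibre, such that $\ol E+V$ has degree zero on every component. Give $w$ the coefficient $(V(w)-V(\iota w))/2$. This is a linear function of the intersection numbers of $\ol E$ with the components, so it is $O(\|E\|)$.

Adding these coefficients to $E$ defines a linear map $E\mapsto\nu(E)$ with $\|\nu(E)\|=O(\|E\|)$. If $a\cdot\iota a=1$ and $E$ is the divisor of $a$ on $X$, then $\nu(E)=\Div a$. Put
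\[
[E]\coloneqq\bigl(\nu((\sigma^*)^nE)\bigr)_n.
\]
We set $\cP_j\coloneqq0$ for $j<j_0$. For $j\ge j_0$, we let $\cP_j$ be the real span of the systems $[E]$ and the systems $[a/\iota a]$ with $a\in K_j(\sqrt\Delta)^*$.

In both settings, let $D_j(\ba)$ denote the part of level $j$ of $\ba_0$. On $\cP_j$ we have $D_j\circ\sigma=\sigma^*\circ D_j$, and the kernel of $D_j$ is $\cP_{j-1}$. A divisor of level $j$ is \emph{balanced} if it has degree zero, which is automatic in the twisted setting. In that setting we only consider levels $j\ge j_0$.

\begin{lemma}\label{lem:lift}
Let $k\ge-1$, and suppose that there is a non-exceptional place of level $j$ and order at most $k$. Then every balanced divisor $E$ of level $j$ supported on places of order at most $k$ equals $D_j(\bb)$ for some $\bb\in\cP_j$ of type at most $k$.
\end{lemma}

\begin{proof}
In the twisted setting with $j=j_0$, take $\bb=[E]$. It has order at most $k$, and $|\bb_n(w)|\lesssim\lambda^n$ at every sufficiently deep place.

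In the remaining cases the curve at level $j$ is $\bP^1$. By linearity, we may assume that $E$ is the divisor on it of a function $b$. There are infinitely many places of level $j$ and order at most $k$, so we may normalize $b$ at one of them. Then $b$ has order at most $k$ by Lemma~\ref{lem:normalize}. By $(\mathrm R_i)$ and Lemma~\ref{lem:algebraic}(2), a multiple of $[b]$, respectively of $[b/\iota b]$, has the required properties.
\end{proof}

\subsection{The dichotomy}

A system $\ba$ is \emph{$k$-large} if $\|(S^r\ba)_n\|\gtrsim n^{k+r}\lambda^n$ for every $r\ge1$.

\begin{proposition}\label{prop:products}
Let $k\ge0$, and let $\ba\in\cP_i$ have type at most $k$. Then either $\ba$ is $k$-large, or $S\ba$ has type at most $k$.
\end{proposition}

\begin{proof}
We argue by induction on $k$, and write ``large'' for ``$k$-large''. Let $\cQ_j$ and $\cQ'_j$ be the subspaces of $\cP_j$ of systems of type at most $k$ and at most $k-1$, respectively. They are $\sigma$-stable, and $\cQ'_j\subseteq\cQ_j$ by Lemma~\ref{lem:sum}.

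\medskip
\emph{Step 1. If $\bt\in\cQ_j$ and $\bb\coloneqq(\sigma-\lambda)\bt\in\cQ'_j$, then $\bt$ is large or $\bt\in\cQ'_j$.}

By \eqref{eq:telescope}, we have $\bt_n=\lambda^n\bt_0+(S\bb)_n$. Suppose that $k=0$. Then $\lambda^{-n}\bt_n$ converges exponentially fast in the completion for $\|\cdot\|$. If the limit is zero, then $\bt$ has order $-1$; otherwise $\bt$ is large. Suppose that $k\ge1$. By induction, either $S\bb$ has type at most $k-1$, and then so does $\bt$, or $\bb$ is $(k-1)$-large. In the latter case $\bt$ is large, because $S^r\bt$ and $S^{r+1}\bb$ differ in norm by $O(n^r\lambda^n)$.

\medskip
\emph{Step 2. Auxiliary systems of nonzero degree.}

In the untwisted setting, call a level $j\le i$ \emph{special} if $e_j=\lambda$, it has no exceptional place, and the least order of its places is $k$. In the twisted setting no level is special.

Let $j$ be special. By Lemma~\ref{lem:normalize}, the field $L=K_j^{(k)}$ is not contained in $K_{j-1}$. Apply Lemma~\ref{lem:descent}. Since $g_C\lesssim g_L$, we have $C\subseteq L$, so $L$ is the function field of $Y$. We are in case (I), and $H(R^{(n)})$ has order at most $k$. By Proposition~\ref{prop:caseI}, we may assume that $R\in F(z)$.

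Let $Z\subset\bP^1(F)$ be the set of critical points of all the $R^{(n)}$. It is a union of closed points of $Y$. It is infinite, because it is nonempty and $\widehat R^{-1}(Z)\subseteq Z$. A function in $L$ with zeros and poles in $Z$ is a constant multiple of an element of $F(z)$. After normalization at another closed point in $Z$, it lies in $L\cap F(z)$. We thus find a nonconstant $y\in L\cap F(z)$ with zeros and poles in $Z$. Write $y=U/V$ and $\sigma y=U_1/V_1$ with coprime binary forms over $F$, evaluated at $(z,1)$. Then $\deg V_1=\lambda\deg V$. The same argument gives $N\ge1$ and $c\in F^*$ with
\[
a\coloneqq c\,(V_1/V^\lambda)^N\in L.
\]

Let $\bh^j$ be the system of polar divisors of the functions $\sigma^ny$, and set $\partial\bh^j\coloneqq[a]/N\in\cQ_j$. By $(\mathrm R_i)$, the system $\bh^j$ has type at most $k$. The divisor $D_j(\bh^j)$ has positive degree, and $D_j(\partial\bh^j)=(\sigma^*-\lambda)D_j(\bh^j)$.

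For any valuation trivial on $\bk$, the difference
\[
\log\max\{|U|,|V|\}-(\deg V)\log^+|z|
\]
is bounded in absolute value by a constant times the sum of the absolute valuations of $\Res(U,V)$ and of the nonzero coefficients. The same holds for $U_1,V_1$, and all these elements lie in $F$. Apply this to the valuations $w\circ\sigma^n$, using $\log^+|y|=\log\max\{|U|,|V|\}-\log|V|$. It follows that
\begin{equation}\label{eq:error}
(\sigma-\lambda)\bh^j-\partial\bh^j\quad\text{has order at most }k-1.
\end{equation}

For every $j$, let $\cA_j$ be the direct sum of $\cQ_j$ and the lines $\bR\bh^{j'}$ for special $j'\le j$. Extend $\partial$ to a linear map $\cA_j\to\cQ_j$ by setting $\partial=\sigma-\lambda$ on $\cQ_j$. The kernel of $D_j$ on $\cA_j$ is $\cA_{j-1}$. By \eqref{eq:telescope}, \eqref{eq:error} and Lemma~\ref{lem:sum}, the system $S\partial\bb$ has type at most $k$ for every $\bb\in\cA_j$. Finally, put
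\[
\cT_j\coloneqq\{\bt\in\cA_j:\partial\bt\in\cQ'_j\}\supseteq\cQ'_j.
\]

\begin{claim}\label{claim}
Let $\ba\in\cA_j$. Either $\ba+\bt$ is large for every $\bt\in\cT_i$, or $\ba\in\partial\cA_j+\cT_j$.
\end{claim}

If $\ba\in\cQ_j$ is written as $\partial\bb+\bt$, then $\bt\in\cQ_j$, and $\ba$ is large if and only if $\bt$ is. So the claim at level $j$ and Step~1 imply that
\begin{equation}\label{eq:consequence}
\text{every element of $\cQ_j$ which is not large lies in }\partial\cA_j+\cQ'_j.
\end{equation}
For $j=i$, this proves the proposition, by Lemma~\ref{lem:sum}.

\medskip
\emph{Step 3. Proof of Claim~\ref{claim}.}

We use induction on $j$, starting from $\cA_j=0$. Neither alternative is affected by adding to $\ba$ an element of $\partial\cA_j+\cT_j$. It thus suffices to establish the first alternative, or to reduce to $D_j(\ba)=0$ by such additions.

Put $D=D_j(\ba)$. Since $\|\ba_n\|\ge\|(\sigma^*)^nD\|=\sum_w|D(w)|\,\delta_n(w)$, the places in the support of $D$ have order at most $k$. Let $\Sigma$ be the set of the non-exceptional ones, and define $\Sigma^*$ and $\Pi$ as in Lemma~\ref{lem:forest}. By \eqref{eq:cycle}, the operator $E\mapsto(\sigma^*E)|_{\Sigma^*}$ on divisors supported on $\Sigma^*$ has spectral radius less than $\lambda$. Hence we can write
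\begin{equation}\label{eq:decomp}
D=(\sigma^*-\lambda)E+D'+D'',
\end{equation}
where $E$ is supported on $\Sigma^*$, $D'$ on $\Pi$, and $D''$ on exceptional places. All these places have order at most $k$.

\smallskip
\emph{Case 1: the support of $D'$ contains a place $p$ of order $k$.}
Fix $\bt\in\cT_i$ and $r\ge1$. Choose a sufficiently deep iterated preimage $w$ of $p$ of order $k$. The system $(\sigma-\lambda)\bt$ has order at most $k-1$, so it vanishes at $w$ by Lemma~\ref{lem:sum}. As $\bt_0(w)=0$, we get $\bt_n(w)=0$ for all $n$.

Now insert \eqref{eq:decomp} into the series
\[
\sum_{n\ge0}\lambda^{-n}\ba_n(w)=\sum_{n\ge0}\lambda^{-n}\bigl((\sigma^*)^nD\bigr)(w).
\]
The terms coming from $E$ telescope to zero, by \eqref{eq:cycle} and $E(w)=0$. The forward orbit of $w$ avoids the exceptional places and meets $\Pi$ exactly once, at $p$. So the series converges to a nonzero multiple of $D'(p)$. Consequently,
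\[
\bigl|(S^r(\ba+\bt))_n(w)\bigr|\asymp n^{r-1}\lambda^n.
\]
Since $\delta_n(w)\asymp n^k\lambda^n$, formula \eqref{eq:convolution} gives $\|(S^r(\ba+\bt))_n\|\gtrsim n^{k+r}\lambda^n$. This is the first alternative.

\smallskip
\emph{Case 2: we are not in Case~1, and some non-exceptional place $q$ of level $j$ has order at most $k-1$.}
The level is not special, so $D$ is balanced. Its exceptional places have order at most $k-1$, because $e_j^n\le\delta_n(q)$. If necessary, add a multiple of $q$ to $E$ to make it balanced. Then $D-(\sigma^*-\lambda)E$ is balanced and supported on places of order at most $k-1$. By Lemma~\ref{lem:lift}, we have $D\in D_j(\partial\cQ_j+\cQ'_j)$, as desired.

\smallskip
\emph{Case 3: neither of the above holds.}
Then $D'=0$. We first remove $E$, assuming that $E\ne0$. If the level is special, then Lemma~\ref{lem:lift} and the system $\bh^j$ show that $E\in D_j(\cA_j)$. If it is not special, we can arrange that $E$ is balanced, so that Lemma~\ref{lem:lift} applies directly. In the twisted setting this is automatic. In the untwisted setting, if the level has an exceptional place, we add a multiple of it to $E$, which only changes $D''$. If it has none, then $e_j<\lambda$ and $(e_j-\lambda)\deg E=\deg D=0$.

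We may therefore assume that $D\ne0$ is supported on exceptional places. Then $(\sigma^*)^rD=e_j^rD$ for some $r\ge1$. The level is not special, so $\ba\in\bp+\cA_{j-1}$ with $\bp\in\cQ_j$. Note that $\sigma$ acts on $\cQ_j/\partial\cQ_j$ as multiplication by $\lambda$. If $e_j<\lambda$, we replace $\bp$ by
\[
(\lambda^r-e_j^r)^{-1}(\sigma^r-e_j^r)\bp\in\cQ_{j-1}.
\]
If $e_j=\lambda$, we replace $\bp$ by $\frac1r\sum_{s<r}\lambda^{-s}\sigma^s\bp$, so that $\partial\bp\in\cQ_{j-1}$. The system $\partial\bp$ is not large, since $S\partial\bp$ has order at most $k$. By \eqref{eq:consequence} at level $j-1$, there is $\bb\in\cA_{j-1}$ with $\partial\bp-\partial\bb\in\cQ'_{j-1}$. Thus $\bp-\bb\in\cT_j$, and we may replace $\bp$ by $\bb$. This finishes the reduction to $D_j(\ba)=0$, and with it the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:functions}, and Corollary~\ref{cor:chain}}

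We first treat a new variable of maximal degree. Given a place of $K_{i-1}$, we extend it to $\ol{K_{i-1}}$ and apply Section~\ref{sec:local} to the completion.

\begin{proposition}\label{prop:step}
Assume $(\mathrm G_{i-1})$ and $(\mathrm R_{i-1})$. Let $C$ and $R$ be as in Lemma~\ref{lem:descent}, with $e_i=\lambda$ and $C\subseteq K_{i-1}^{(k)}$ for some $k\ge0$. Then either $H(R^{(n)})\gtrsim n^{k+1}\lambda^n$, or the following hold in a suitable coordinate.
\begin{enumerate}
\item One has $H(R^{(n)})\lesssim n^k\lambda^n$.
\item At every sufficiently deep place $w$ of $K_{i-1}$ of order $l$ with $0\le l<k$, every type~II point $\zeta$ satisfies
\[
\dist\bigl(R^{(n)}(\zeta),\zeta_G\bigr)\lesssim n^{k-1-l}\lambda^n.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $H(R^{(n)})\gtrsim n^{k+1}\lambda^n$ fails. This does not depend on the coordinate.

In case (I), Proposition~\ref{prop:caseI} allows us to assume that the coefficients of $R$ have order at most $k-1$. Then (1) follows from \eqref{eq:H1}. By \eqref{eq:move} and Lemma~\ref{lem:algebraic}(2), the distances $\tau_n$ in (2) satisfy
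\[
\tau_{n+1}\le\lambda\tau_n+c\sum_{t\in T}|w(\sigma^nt)|
\]
for a constant $c$ and a finite set $T\subset K_{i-1}^{(k-1)}\setminus\{0\}$. So (2) follows from Lemma~\ref{lem:sum}.

In cases (II) and (III), the polynomial $R^{(n)}$ has leading coefficient
\[
P_n=P_n(a)\coloneqq\prod_{j<n}(\sigma^ja)^{\lambda^{n-1-j}},
\]
and $h(P_n)\le H(R^{(n)})$. In case (II), we have $\Div P_n=(S[a])_n$, so $[a]$ is not $k$-large. In case (III), equation \eqref{eq:norm} gives
\[
P_n^2=P_n(a/\iota a)\cdot\sigma^nb/b^{\lambda^n},
\]
so the twisted system $[a/\iota a]$ is not $k$-large. These systems have type at most $k$, by $(\mathrm R_{i-1})$ and Lemma~\ref{lem:algebraic}(2). In both cases, Proposition~\ref{prop:products} yields
\begin{equation}\label{eq:Pn}
h(P_n)\lesssim n^k\lambda^n,\qquad|w(P_n)|\lesssim n^{k-1-l}\lambda^n
\end{equation}
for all $w$ as in (2).

Apply Lemma~\ref{lem:poly} at such a place, with $\phi_n=R^{\sigma^n}$ and $D_0$ the disc of $\zeta$. By \eqref{eq:Pn} and by $(\mathrm R_{i-1})$ for the coefficients $c_j$, we get
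\begin{equation}\label{eq:un}
\rho_0\le\rho_n\le u_n\le O(n^{k-1-l}).
\end{equation}
Since $\tau_n=2\log^+\sup_{D_n}|z|-\log\operatorname{rad}D_n$, assertion (2) follows. In case (III) we have $H(R^{(n)})=h(P_n)$, which also gives (1).

It remains to prove (1) in case (II). At every place $w$, let $u_n(w)$ be given by Lemma~\ref{lem:poly} for the unit disc $D_0$, and put
\[
\bu_n(w)\coloneqq\lambda^nu_n(w)=\log\|R^{(n)}/P_n\|_w\ge0.
\]
Then $H(R^{(n)})=\|\bu_n\|+O(h(P_n))$. We have $R^{(n+1)}=(R^{(n)})^\sigma\circ R$, and $R$ has integral coefficients and unit leading coefficient at almost all places. Hence $\bu$ is a system. As $\bu_0=0$, all the $\bu_n$ are supported on the backward orbit of a finite set $\Sigma$. Enlarge $\Sigma$ so that \eqref{eq:convolution} for $\bu$ and \eqref{eq:un} apply to $\Sigma$-deep places, and use Lemma~\ref{lem:forest}.

At any fixed place, Lemma~\ref{lem:poly} and the bounds on $h(P_n)$ and $h(\sigma^nc_j)$ give $u_n(w)\lesssim n^k$. So the finite set $\Sigma^*$ contributes $O(n^k\lambda^n)$ to $\|\bu_n\|$. The backward orbit of a place $w\in\Pi$ of order $l$ contributes
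\[
\sum_{j\le n}\delta_{n-j}(w)\,\lambda^ju_j(w).
\]
If $l=-1$, this is $O(n^k\lambda^n)$. If $0\le l<k$, the same bound follows from \eqref{eq:un}. Suppose that $l\ge k$ and that $u_{s}(w)>0$ for some $s$. Since $\rho_0=0$, Lemma~\ref{lem:poly} gives $u_j(w)\ge u_{s}(w)/\lambda$ for all $j>s$. The contribution is then $\gtrsim n^{k+1}\lambda^n$, contrary to our assumption. So the places with $l\ge k$ contribute nothing, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
We work under Assumption~\ref{assum} and prove $(\mathrm G_i)$ and $(\mathrm R_i)$ together. Both are trivial for $i=0$. Assume them for $i-1$, and let $y\in K_i\setminus K_{i-1}$. The field $L\coloneqq\bk(y,\sigma y,\ldots)$ is finitely generated, and $g_L(n)\asymp h(\sigma^ny)$ by \eqref{eq:deg}. Take $C$ and $R$ as in Lemma~\ref{lem:descent}, and let $k_0$ be the order of $g_C$. If $k_0\ge0$, then $g_C(n)\asymp n^{k_0}\lambda^n$ by $(\mathrm G_{i-1})$. By \eqref{eq:H1},
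\[
H(R^{(n)})\le\sum_{j<n}e_i^{\,n-1-j}H(R^{\sigma^j}),\qquad\text{where } H(R^{\sigma^j})\lesssim g_C(j).
\]
Together with \eqref{eq:gL}, this leaves the following possibilities.
\begin{itemize}
\item If $e_i<\lambda$, then $g_L$ has order $k_0$, and $g_L\asymp g_C$ when $k_0\ge0$.
\item If $e_i=\lambda$ and $k_0=-1$, then $g_L(n)\asymp\lambda^n$.
\item If $e_i=\lambda$ and $k_0\ge0$, then $g_L(n)\asymp n^{k_0}\lambda^n$ or $g_L(n)\asymp n^{k_0+1}\lambda^n$, by Proposition~\ref{prop:step}.
\end{itemize}
This proves $(\mathrm G_i)$.

For $(\mathrm R_i)$, suppose that $y$ has order at most $k$, so that $C\subseteq K_{i-1}^{(k)}$. Let $w$ be a sufficiently deep place of order $l$ with $0\le l<k$. If $w$ has level $i$, then $|w(\sigma^ny)|\lesssim\lambda^n$ by \eqref{eq:Phi}, which suffices. Otherwise $w$ is the Gauss extension of a place of $K_{i-1}$. Write $y=\psi(z)$ with $\psi\in\ol C(z)$, and $z=\pi(x_i)$. Then
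\[
w(\sigma^ny)=-\log|\psi^{\sigma^n}|_{\zeta_n},\qquad\text{where }\zeta_n\coloneqq R^{(n)}(\pi(\zeta_G)).
\]
By \eqref{eq:lip}, $(\mathrm R_{i-1})$ and Lemma~\ref{lem:algebraic}(2), it is enough to show that $\tau_n\coloneqq\dist(\zeta_n,\zeta_G)$ is $\lesssim n^{k-1-l}\lambda^n$. If $e_i=\lambda$, this holds in the coordinate given by Proposition~\ref{prop:step}, because $H(R^{(n)})\lesssim g_L(n)\lesssim n^k\lambda^n$. If $e_i<\lambda$, then \eqref{eq:move} and $(\mathrm R_{i-1})$ give
\[
\tau_{n+1}\le e_i\tau_n+O(n^{k-1-l}\lambda^n),
\]
and the bound follows again. This proves $(\mathrm R_i)$.

The list above shows that the largest order of an element of $K_i$ exceeds that of $K_{i-1}$ by at most one, and only when $e_i=\lambda$. It equals $-1$ for $K_0=\bk$, so it is at most $r(f)-1$ for $K$. Since $h(\sigma^ny)\asymp\deg(y\circ f^n)$, the theorem follows from $(\mathrm G_d)$.
\end{proof}

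\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ be the largest order of a coordinate $x_i$. If $e_i=\lambda$, then $h(\sigma^nx_i)\ge\lambda^n$, so $\ell\ge0$. Now apply \eqref{eq:deg} and Theorem~\ref{thm:functions}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chain}]
We saw in Section~\ref{sec:heights} that $K^{(k)}=K_d^{(k)}$ is a $\sigma$-stable, relatively algebraically closed subfield, and $K^{(\ell)}$ contains all the coordinates. Suppose that there is an element of order $k\ge1$, and choose one in $K_i$ with $i$ minimal. By the list in the proof of Theorem~\ref{thm:functions}, the corresponding field $C$ contains an element of order $k-1$. Descending from $\ell$, we see that each of the orders $\ell,\ell-1,\ldots,0$ occurs. So all the inclusions are strict.
\end{proof}

The tree structure of the Berkovich line is essential in Section~\ref{sec:local}. It is natural to ask whether the restriction to one-dimensional fibres can be removed.

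\begin{question}
Does Conjecture~\ref{conj} hold for block triangular maps, in which each block of variables is transformed by an endomorphism of a projective space over the field of the preceding variables?
\end{question}

\end{document}
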